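\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[AF-subalgebras in real rank zero]{A direct construction of
AF-subalgebras in $C^*$-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Perera and R\o rdam that a
separable $C^*$-algebra $A$ of real rank zero has an AF-subalgebra $B$
for which $I\mapsto I\cap B$ is an isomorphism of ideal lattices and
$V(B)\to V(A)$ is onto. The subalgebra is built inside $A$ by repeating
one explicit enlargement of finite dimensional subalgebras. The
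enlargement uses only the Riesz decomposition property for projections.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The $C^*$-algebras of real rank zero, introduced by Brown and Pedersen
in \cite{BP}, share with AF-algebras a rich supply of projections. In
other respects they can be far from AF. They can be infinite or
non-nuclear, and their projections need not satisfy cancellation.

Perera and R\o rdam showed in \cite{PR} that a separable algebra $A$ of
this kind nevertheless contains an AF-algebra which has the same ideal
lattice and which accounts for all Murray--von Neumann classes of
projections over $A$ (Theorem~\ref{main} below). Their theorem extends
one of Lin, where $A$ has stable rank one and $K_0(A)$ is a dimension
group; see \cite[Section~1]{PR}. It leads to divisibility results for
projections \cite[Section~5]{PR}, which were developed further by
Elliott and R\o rdam in \cite{ER}.

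The argument in \cite{PR} is the only proof known to us. It first maps a
dimension monoid onto the monoid $V(A)$, by a series of factorization
lemmas that rest on the refinement property. The dimension monoid is
then realized by a stable AF-algebra. Existence and uniqueness results
for $^*$-homomorphisms lift the monoid map to an embedding into the
stabilization of $A$, and a last inductive construction moves a
hereditary subalgebra into $A$ itself.

We work inside $A$ throughout, so that nothing has to be realized,
lifted or moved. The proof has two ingredients, both found in Section~3.
A finite dimensional subalgebra $F$ of $A$ has a full commutative corner.
By Riesz decomposition this corner can be subdivided, remaining
commutative, until any given finite set of classes from the ideal it
generates can be assembled from its pieces. Calling the subdivided corner
$D'$, we then write down a larger finite dimensional algebra in the form
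$\spn XD'X^*$, where $X$ is a finite dimensional subspace of $A$ with
$X^*X\subseteq D'$. In Section~4 the theorem is obtained by iterating
this step, and its statement about ideals follows from an elementary
criterion given in Section~2. Section~5, which is not needed for the
theorem, shows that the same idea gives the monoid result of \cite{PR}
under a weaker hypothesis.

\section{Comparison of ideals}

\noindent
Here we fix notation and reduce the statement about ideal lattices to
one about projections. Ideals are closed and two-sided, and subalgebras
are sub-$C^*$-algebras.

Let $V(A)$ be the monoid of Murray--von Neumann classes $[p]$ of
projections in matrix algebras over $A$. It is countable when $A$ is
separable. In an abelian monoid, $x\le y$ means that $x+z=y$ for some
$z$, and $x\propto y$ means that $x\le ny$ for some natural number $n$.
For projections $e,f$ in a $C^*$-algebra $C$ we write $e\propto_C f$ if
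$e$ lies in the ideal of $C$ generated by $f$. This relation persists
when $C$ is enlarged. We use three elementary facts about projections.

\begin{itemize}
\item[(P1)] $e\propto_C f$ if and only if $[e]\propto[f]$ in $V(C)$.
\item[(P2)] If $p\in C$ is a projection and $[p]=x_1+\dots+x_n$, then
$p$ is a sum of pairwise orthogonal projections with classes
$x_1,\dots,x_n$.
\item[(P3)] If $C$ is the closure of an increasing union of subalgebras
$C_n$, then each projection in $M_k(C)$ is equivalent to one in some
$M_k(C_n)$. If the $C_n$ are ideals, then the projection itself lies in
some $M_k(C_n)$.
\end{itemize}

A $C^*$-algebra has \emph{real rank zero} if its self-adjoint elements
can be approximated by self-adjoint elements with finite spectrum.
AF-algebras have this property. By \cite[Section~2]{BP}, it passes to
matrix algebras and to hereditary subalgebras, such as corners and
ideals, and a separable algebra of real rank zero has an approximate unit
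that is an increasing sequence of projections. In particular, each ideal
of such an algebra is generated by its projections.

The following criterion is essentially \cite[Corollary~2.3]{PR}. We
prove it directly.

\begin{lem}\label{ideals}
Let $B\subseteq A$ be separable $C^*$-algebras of real rank zero. Suppose
that $V(B)\to V(A)$ is onto, and that $e\propto_A f$ implies
$e\propto_B f$ for all projections $e,f$ in $B$. Then $I\mapsto I\cap B$
is an isomorphism from the ideal lattice of $A$ onto that of $B$.
\end{lem}

\begin{proof}
Let $I,J$ be ideals of $A$ with $I\cap B\subseteq J\cap B$. A projection
$q\in I$ is equivalent to a projection in some $M_k(B)$. The latter lies
in $M_k(I\cap B)\subseteq M_k(J)$, so $q\in J$. Hence $I\subseteq J$, and
the map is an order embedding.

Let $K$ be an ideal of $B$, with an increasing approximate unit $(f_n)$
of projections, and let $I$ be the ideal of $A$ generated by $K$. If $e$
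is a projection in $I\cap B$, then $e\propto_A f_n$ for some $n$, by
(P3). Thus $e\propto_B f_n$, and $e\in K$. It follows that $I\cap B=K$.
\end{proof}

\section{Enlarging finite dimensional subalgebras}

\noindent
In this section $A$ is a $C^*$-algebra of real rank zero. We begin with
Zhang's Riesz decomposition property \cite{Z1}, and recall its short
proof for completeness.

\begin{lem}[Zhang]\label{riesz}
If $x\le y_1+\dots+y_n$ in $V(A)$, then $x=x_1+\dots+x_n$ for some
elements $x_i\le y_i$.
\end{lem}

\begin{proof}
It suffices to treat $n=2$. Represent $y_1,y_2$ by orthogonal projections
$q_1,q_2$ in some $M_k(A)$, and $x$ by a projection $p\le q_1+q_2$.
Choose a self-adjoint $b\in pM_k(A)p$ with finite spectrum and
$\|b-pq_1p\|\le 1/4$. Let $p_1$ be its spectral projection for
$[1/2,\infty)$, and put $p_2=p-p_1$. Since $pq_2p=p-pq_1p$, we have
$p_iq_ip_i\ge p_i/4$ for $i=1,2$. Therefore
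$q_ip_i(p_iq_ip_i)^{-1/2}$, with the inverse taken in $p_iM_k(A)p_i$, is
a partial isometry from $p_i$ onto a subprojection of $q_i$. Take
$x_i=[p_i]$.
\end{proof}

\begin{lem}\label{subdivide}
Let $D$ be a commutative finite dimensional subalgebra of $A$, let $f$ be
a projection in $D$, and let $x\propto[f]$ in $V(A)$. Then $D$ is
contained in a commutative finite dimensional subalgebra $D'$ of $A$,
with the same unit, such that $x$ is a sum of classes of projections in
$D'f$.
\end{lem}

\begin{proof}
We prove this for all $D$ and all $x\le n[f]$ by induction on $n\ge0$. If
$n=0$, then $x=0$ and we take $D'=D$. If $n\ge1$, write
$f=f_1+\dots+f_s$ with each $f_i$ minimal in $D$. By Lemma~\ref{riesz}
and (P2) there are projections $g_i\le f_i$ in $A$ such that
\[
x=[g_1]+\dots+[g_s]+x',\qquad x'\le(n-1)[f].
\]
The $g_i$ are pairwise orthogonal. They commute with $D$, because each
element of $D$ acts on $f_i$ as a scalar. So $C^*(D,g_1,\dots,g_s)$ is
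commutative and finite dimensional, with the same unit as $D$. Apply the
induction hypothesis to this algebra, $f$ and $x'$.
\end{proof}

\noindent
We can now carry out the enlargement.

\begin{prop}\label{enlarge}
Let $F$ be a finite dimensional subalgebra of $A$, let $f$ be a
projection in $F$, and let $x\propto[f]$ in $V(A)$. Then $F$ is contained
in a finite dimensional subalgebra $F'$ of $A$, with the same unit, such
that
\begin{enumerate}
\item $x$ is in the image of $V(F')\to V(A)$,
\item $e\propto_{F'}f$ for each projection $e\in F$ with $e\propto_A f$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose minimal projections $p_1,\dots,p_r$, one from each simple summand
of $F$, and let $p$ be their sum. Then
\[
D:=pFp=\C p_1+\dots+\C p_r,\qquad F=\spn FpF.
\]
Each projection in $F$ generates the same ideal of $F$ as a sum of some
of the $p_k$. We may therefore assume that $f$ is such a sum, and it is
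enough to prove (ii) when $e=p_k$ for some $k$ in
\[
S=\{k \mid p_k\propto_A f \text{ and } p_kf=0\}.
\]

Apply Lemma~\ref{subdivide} in turn to $x$ and to each $[p_k]$ with
$k\in S$. This gives a commutative finite dimensional algebra
$D'\supseteq D$, with unit $p$, such that all these elements are sums of
classes of projections in $D'f$. By (P2), for each $k\in S$ there is a
finite set $W_k$ of partial isometries in $A$, with pairwise orthogonal
ranges, such that
\[
p_k=\sum_{w\in W_k}ww^*,\qquad w^*w\in D'f\quad(w\in W_k).
\]
For $k\notin S$ put $W_k=\{p_k\}$. The set $W=W_1\cup\dots\cup W_r$ lies
in $pAp$, and its range projections are pairwise orthogonal with sum $p$.
Define
\[
X=\spn\{aw\mid a\in F,\ w\in W\},\qquad
F'=\spn\{ydz^*\mid y,z\in X,\ d\in D'\}.
\]
Both spaces are finite dimensional, and $F'$ is self-adjoint.

If $a\in F$ and $w\in W_k$, then $paw=(pap_k)w$ is a scalar multiple of
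$w$. So for $v\in W$ the element $v^*aw=v^*paw$ is a scalar multiple of
$v^*w$, which is zero if $v\ne w$ and belongs to $D'$ if $v=w$. Hence
$X^*X\subseteq D'$. Consequently
\[
(XD'X^*)(XD'X^*)\subseteq XD'X^*,
\]
and $F'$ is a finite dimensional $C^*$-algebra. It contains $F$, since
\[
apb=\sum_{w\in W}(aw)\,p\,(b^*w)^*\qquad(a,b\in F).
\]
The unit of $F$ acts as the identity on $X$ from the left, so it is the
unit of $F'$.

Finally, $W\subseteq X$, and $f\in X$ because $f$ is a sum of projections
$p_k$ with $k\notin S$. Thus $F'$ contains $fD'f=D'f$, which proves (i).
If $k\in S$, then each $w\in W_k$ equals $wpf$ and so lies in $F'$. The
identity $p_k=\sum_{w\in W_k}wfw^*$ now proves (ii).
\end{proof}

\noindent
The ingredients above have antecedents. Lemma~\ref{subdivide} takes the
place of Wehrung's decomposition \cite[Lemma~1.9]{W} of an element
$x\le ny$ in a refinement monoid, which is the starting point of
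\cite[Section~3]{PR}. It is also close in spirit to Zhang's
diagonalization of projections \cite{Z2}. Extending a finite dimensional
algebra by working under one minimal projection from each summand is a
standard device; see for example \cite[Section~2]{ER}. The algebra
$\spn XD'X^*$ is the usual algebra of compact operators on the Hilbert
$D'$-module $\spn XD'$.

\section{The AF-embedding theorem}

\noindent
We now prove \cite[Theorem~4.3]{PR}. The $^*$-monomorphism in that
statement is here the inclusion map. As in \cite[Proposition~3.8]{PR},
each stage of the construction deals with one new element of $V(A)$ and
with all ideal relations from the preceding stage.

\begin{thm}[Perera--R\o rdam]\label{main}
Every separable $C^*$-algebra $A$ of real rank zero has an AF-subalgebra
$B$ with the following properties.
\begin{enumerate}
\item The map $I\mapsto I\cap B$ is an isomorphism from the ideal lattice
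of $A$ onto that of $B$.
\item Projections $e,f\in B$ satisfy $[e]\propto[f]$ in $V(B)$ if and
only if they satisfy $[e]\propto[f]$ in $V(A)$.
\item The map $V(B)\to V(A)$ is onto.
\item $A=\overline{BAB}$.
\end{enumerate}
When $A$ is unital, any such $B$ contains the unit of $A$.
\end{thm}

\begin{proof}
Write $V(A)=\{x_1,x_2,\dots\}$, allowing repetitions, and let
$u_1\le u_2\le\cdots$ be an approximate unit of projections for $A$. By
(P3), applied to the corners $u_nAu_n$, each $x\in V(A)$ satisfies
$x\propto[u_n]$ for all large $n$. After passing to a subsequence of
$(u_n)$ we may assume that $x_n\propto[u_n]$ for all $n$.

Put $F_0=0$ and $u_0=0$. We construct finite dimensional subalgebras
$F_0\subseteq F_1\subseteq F_2\subseteq\cdots$ of $A$, where $F_n$ has
unit $u_n$, such that for $n\ge1$:
\begin{itemize}
\item[(a)] $x_n$ is in the image of $V(F_n)\to V(A)$;
\item[(b)] $e\propto_A f$ implies $e\propto_{F_n}f$ for all projections
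$e,f\in F_{n-1}$.
\end{itemize}
Given $F_{n-1}$, start from the algebra $F_{n-1}+\C(u_n-u_{n-1})$.
Enlarge it by Proposition~\ref{enlarge}, first with $f=u_n$ and $x=x_n$,
and then successively with $x=0$ and with $f$ running through the
finitely many central projections of $F_{n-1}$. Call the result $F_n$.
Both conclusions of the proposition survive later enlargements, so (a)
holds, and (b) holds when $f$ is central in $F_{n-1}$. Every projection
in $F_{n-1}$ generates the same ideal of $F_{n-1}$ as a central one, so
(b) holds in general.

Let $B$ be the closure of $\bigcup_nF_n$, which is an AF-algebra.
Property (iii) follows from (a), and (iv) holds because $B$ contains
every $u_n$. By (P3), any two projections in $B$ are equivalent in $B$ to
projections in a common $F_n$. Hence (b) and (P1) give the ``if'' part of
(ii), and the ``only if'' part is clear. Lemma~\ref{ideals} now gives
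(i).

By (iv), an approximate unit for $B$ is also one for $A$. If $A$ is
unital, this approximate unit converges in norm to $1_A$, and so
$1_A\in B$.
\end{proof}

\begin{rem}
One can require $B$ to contain any given finite dimensional subalgebra of
$A$. Use that subalgebra as $F_0$, let $u_0$ be its unit, and obtain the
sequence $(u_n)$ by adding $u_0$ to an increasing approximate unit of
projections for $(1-u_0)A(1-u_0)$.
\end{rem}

\section{The corresponding result for monoids}

\noindent
The method also proves \cite[Theorem~3.9]{PR}, with the refinement
property weakened to Riesz decomposition (the property in
Lemma~\ref{riesz}). As explained in \cite[Section~3]{PR}, that theorem
contains the representation of countable distributive semilattices due to
Goodearl and Wehrung \cite[Theorem~5.2]{GW}. A monoid is \emph{conical}
if $x\le0$ implies $x=0$, and \emph{simplicial} if it is isomorphic to
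$(\mathbb Z^+)^r$ for some $r\ge0$.

\begin{thm}
Let $M$ be a countable conical abelian monoid with the Riesz
decomposition property. There are an inductive limit $\Delta$ of a
sequence of simplicial monoids and a surjective morphism
$\alpha\colon\Delta\to M$ such that $\alpha(x)\propto\alpha(y)$ implies
$x\propto y$.
\end{thm}

\begin{proof}
Let $\gamma\colon\Sigma\to M$ be a morphism with $\Sigma$ simplicial. An
\emph{enlargement} of $\gamma$ is a factorization
$\gamma=\gamma'\circ\beta$ through a simplicial monoid $\Sigma'$. We
claim that for each $f\in\Sigma$ there is an enlargement in which
$\gamma(x)\propto\gamma(f)$ implies $\beta(x)\propto\beta(f)$.

We may assume that $f$ is a sum of distinct basis elements
$e_1,\dots,e_s$. Write $\Sigma=\Sigma_0\oplus\Sigma_1\oplus\Sigma_2$,
where $\Sigma_0$ is spanned by the $e_i$, $\Sigma_1$ by the other basis
elements $e$ with $\gamma(e)\propto\gamma(f)$, and $\Sigma_2$ by the
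rest. If $z\le n\gamma(f)$ with $n\ge1$, then
\[
z=z_1+\dots+z_s+z',\qquad \gamma(e_i)=z_i+y_i,\qquad
z'\le(n-1)\gamma(f)
\]
for suitable elements of $M$. Split each $e_i$ into the sum of two new
basis elements, and send these to $z_i$ and $y_i$. This is an enlargement
of $\gamma|_{\Sigma_0}$ in which $f$ becomes the sum of all basis
elements, so we can repeat the procedure with $z'$. After $n$ rounds the
remainder is zero and $z$ is in the image.

Do this in turn for $z=\gamma(e)$, with $e$ in the basis of $\Sigma_1$.
We obtain an enlargement $\gamma|_{\Sigma_0}=\gamma_0\circ\beta_0$
through some $\Sigma_0'$, in which $\beta_0(f)$ is the sum of all basis
elements, and elements $w_e\in\Sigma_0'$ with
$\gamma_0(w_e)=\gamma(e)$. Put $\Sigma'=\Sigma_0'\oplus\Sigma_2$, and let
$\gamma'$ be $\gamma_0$ on $\Sigma_0'$ and $\gamma$ on $\Sigma_2$. Let
$\beta$ be $\beta_0$ on $\Sigma_0$, the map $e\mapsto w_e$ on $\Sigma_1$,
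and the identity on $\Sigma_2$. If $\gamma(x)\propto\gamma(f)$, then
$x\in\Sigma_0\oplus\Sigma_1$, so $\beta(x)\in\Sigma_0'$ and
$\beta(x)\propto\beta(f)$. This proves the claim.

Each $y\in\Sigma$ satisfies $y\propto f\propto y$ for one of the finitely
many sums $f$ of distinct basis elements. Applying the claim successively
to the images of these sums gives an enlargement in which
$\gamma(x)\propto\gamma(y)$ implies $\beta(x)\propto\beta(y)$ for all
$x,y\in\Sigma$. Starting from $\Sigma=0$, alternate this operation with
adjoining a basis element that is sent to the next element in an
enumeration of $M$. The inductive limit has the required properties.
\end{proof}

\end{document}
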